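\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=0.1pt}

\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Al{\mathfrak{A}}
\def\bl{\mathfrak{b}}
\def\BlMod{(\Al,\bl)}
\def\Rd{\tfrac1\delta R}
\def\op{\mathrm{op}}
\def\Sym{\mathrm{Sym}}
\def\id{\mathrm{id}}

\title{Poles of theta graphs and universality in degree 2\\
of the Kricker and Lescop invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In degree 2, the Kricker and Lescop invariants of knots in rational homology
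3--spheres are governed by a map $\psi_2$ between two spaces of Jacobi diagrams.
Audoux and Moussard studied this map for one or two copies of a Blanchfield module
of $\Q$--dimension two, and found that it is injective with a single exception.
We give a short proof of their theorem, which needs neither a computer nor a
reduction of presentations. It rests on the poles of rational functions in two
variables and on one $3\times3$ determinant. We also correct one clause of the
statement: for one copy of the non cyclic module, $\psi_2$ is surjective.
\end{abstract}

\tableofcontents

\section{Introduction}

A theory of finite type invariants filters the vector space spanned by a class of
topological objects by means of an elementary move. One then seeks a description of
the graded space by diagrams, and an invariant which realizes it. For knots in
integral homology 3--spheres, Garoufalidis and Rozansky \cite{GR} built such a
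theory on the null-move. Lescop \cite{Les3} extended it to null-homologous knots in
rational homology 3--spheres, the move being null Lagrangian-preserving surgery.
The main invariants in this setting are the Kricker lift of the Kontsevich integral
\cite{Kri,GK} and the Lescop equivariant invariant \cite{Les3}.

These surgeries do not change the Blanchfield module $\BlMod$ of the knot. Let
$\delta$ be its annihilator. Moussard \cite{M7} constructed a diagram space
$\A_n\BlMod$ which maps onto the part $\G_n^b\BlMod$ of the graded space generated
by Borromean surgeries. Either of the two invariants induces a map $Z_n$ to a space
$\A_n(\delta)$ of trivalent graphs, and the composite
\[
\psi_n:\ \A_n\BlMod\xrightarrow{\ \varphi_n\ }\G_n^b\BlMod
\xrightarrow{\ Z_n\ }\A_n(\delta)
\]
has a combinatorial description. When $\psi_n$ is injective, each invariant
therefore detects all of $\G_n^b\BlMod$. Moussard showed that $\psi_n$ is an
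isomorphism for a sum of at least $\frac{3n}2$ copies of a module. In degree 2 this
leaves the sums of one or two copies, which Audoux and Moussard \cite{AM} treated
for modules of $\Q$--dimension two. We prove their theorem in the following form
(Propositions \ref{propgeneric}, \ref{propexceptional}, \ref{propcyclic} and
\ref{propnoncyclic}).

\begin{theorem}\label{thmain}
Let $\BlMod$ be a Blanchfield module with $\dim_\Q\Al=2$ and annihilator $\delta$.
\begin{enumerate}
\item The map $\psi_2:\A_2\BlMod\to\A_2(\delta)$ is injective. It is not surjective
 if $\Al$ is cyclic, and it is an isomorphism otherwise, that is if $\delta=t+1$.
\item The map $\psi_2:\A_2(\Al\oplus\Al,\bl\oplus\bl)\to\A_2(\delta)$ is an
 isomorphism if $\delta\neq t+1+t^{-1}$. If $\delta=t+1+t^{-1}$, its kernel has
 dimension one.
\end{enumerate}
\end{theorem}

This differs from \cite[Theorem 1.1]{AM} in one respect. There, the first map is
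said to be non surjective for every $\Al$. \emph{This is false for $\delta=t+1$};
Remark \ref{remerror} locates the error. All the other assertions of that theorem,
including all those about injectivity, are contained in Theorem \ref{thmain}.

The proof in \cite{AM}, which is the only one we know of, compares both spaces with
the space attached to three copies of $\Al$. It reduces presentations of these
spaces in several steps, lists generators of automorphism groups, and checks the
relations of the exceptional case with three computer programs. That case has
proved important: Audoux and Moussard \cite{AM2} later showed that $\varphi_n$ is
an isomorphism, and deduced from the non injectivity of $\psi_2$ that the Kricker
invariant is not universal.

Our proof takes only the definitions from \cite{M7,AM}. It also explains the
exception. Theta graphs are rational functions on the torus $t_1t_2t_3=1$, with
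poles along the three curves $\delta(t_i)=0$, and these curves have a common point
exactly when $\delta=t+1+t^{-1}$.

Several ingredients come from earlier work. The description of two-loop graphs by
symmetric functions is standard; see Rozansky \cite{Roz}. Opening different edges
in different copies of $\Al$, and mixing the copies by automorphisms, are ideas from
Moussard's work on distributed diagrams \cite{M7}. The coinvariants of $t$ on
$\bigwedge^3\Al$, and their relation to triples of roots with product $1$, appear in
\cite{M4}. The filtration by the number of legs, the removal of one-legged loops
and the generator of the kernel are taken from \cite{AM}. We prove what we use of
each. What is new is the comparison of poles, which replaces the reduction of
presentations, and the linear map of Lemma \ref{lemlambda}, which replaces the
computer calculation.

\section{Definitions and strategy}

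\subsection{Definitions}

Set $R=\Q[t^{\pm1}]$ and $\bar f(t)=f(t^{-1})$. Tensor and exterior products are
taken over $\Q$.

\paragraph{Blanchfield modules.}
A \emph{Blanchfield module} consists of a finitely generated torsion $R$--module
$\Al$ on which $t-1$ is invertible, and of a non degenerate hermitian form
$\bl:\Al\times\Al\to\Q(t)/R$, linear in the first variable. The annihilator
$\delta$ is defined up to a unit, and $\bl$ takes its values in $\Rd/R$.

Suppose $\dim_\Q\Al=2$. By duality, the eigenvalues of $t$ are stable under
inversion. They differ from $1$, so they are $\omega,\omega^{-1}$ for some
$\omega\neq1$, possibly $\omega=-1$. This leaves two cases, and we fix a
$\Q$--basis $(\gamma,\eta)$ in each.
\begin{itemize}
\item \emph{Cyclic case.} Here $\Al=R\gamma$ and $\delta=t+a+t^{-1}$ with
 $a\neq-2$. The space $\Rd/R$ has the basis $\frac1\delta,\frac{t-t^{-1}}\delta$.
 As $\bl$ is hermitian, $\bl(\gamma,\gamma)=\frac r\delta$ with $r\in\Q^*$. We set
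 $\eta=t\gamma$.
\item \emph{Non cyclic case.} Here $t$ is a scalar, so $\delta=t+1$. The space
 $\Rd/R$ is spanned by $u=\frac1{1+t}-\frac12$, and $\bar u=-u$. Hence $\bl$ is
 $u$ times a symplectic form, and its automorphism group is $SL_2(\Q)$. We choose
 the basis so that $\bl(\gamma,\eta)=u$.
\end{itemize}

\paragraph{Spaces of colored diagrams.}
An \emph{$\BlMod$--colored diagram} is a uni-trivalent graph in which every
component has a trivalent vertex. Trivalent vertices carry cyclic orders, given in
pictures by the orientation of the plane. Edges are oriented and labelled in $R$.
Each univalent vertex, or \emph{leg}, $v$ has a label $x_v\in\Al$. Any two distinct
legs have a \emph{linking} $f_{vv'}\in\Rd$, which lifts $\bl(x_v,x_{v'})$ and
satisfies $f_{v'v}=\bar f_{vv'}$. The \emph{degree} is the number of trivalent
vertices. The $\Q$--vector space $\A_n\BlMod$ is generated by the diagrams of
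degree $n$, with the following relations.
\begin{description}
\item[AS] Reversing one cyclic order changes the sign.
\item[IHX] Around an edge labelled $1$, with the notation of Figure \ref{fig} for
 its four ends,
 \[H(1,2;3,4)+H(2,3;1,4)+H(3,1;2,4)=0.\]
\item[LE] A diagram is $\Q$--linear in the label of each edge.
\item[OR] An edge may be reversed if its label $P$ is replaced by $\bar P$.
\item[Hol] The labels of three edges leaving a vertex may all be multiplied by $t$.
\item[LV] For each leg $v$, a diagram is $\Q$--linear in the family
 $\big(x_v,(f_{vv'})_{v'}\big)$.
\item[EV] A factor $P$ may be removed from the label of an edge pointing to a leg
 $v$, if $x_v$ and all the $f_{vv'}$ are multiplied by $P$.
\item[LD] Suppose that the edges at $v$ and $v'$ are labelled $1$. Adding $P\in R$
 to $f_{vv'}$ adds the diagram in which these two edges are fused into one,
 directed from the side of $v$ to that of $v'$ and labelled $P$.
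\item[Aut] An automorphism of $\BlMod$ may be applied to all leg labels at once.
\end{description}
A further relation follows from these.
\begin{description}
\item[Hol$'$] At a vertex carrying a loop, the label of the other edge may be
 multiplied by $t$.
\end{description}
Indeed, LD and LV open the loop into two legs labelled $0$. One then applies Hol
and EV, and closes the loop again.

A \emph{$\delta$--colored diagram} is defined in the same way, but it has no legs
and its edges are labelled in $\Rd$. Those of degree $n$, modulo AS, IHX, LE, OR,
Hol and Hol$'$, form the space $\A_n(\delta)$.

\paragraph{The map $\psi_n$.}
Let $p$ be a partition of the legs of a diagram $D$ into pairs. For each pair
$\{v,v'\}$, direct the two edges towards the legs and let $P,P'$ be their labels.
Fuse them into an edge labelled $P\bar{P'}f_{vv'}$, directed as in LD. Call the
result $D_p$, and set $\psi_n(D)=\sum_pD_p$. This map is well defined, for a reason
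that we shall use again:
\begin{quote}
$(*)$\quad Up to OR, the assignment $D\mapsto\sum_pD_p$ turns AS, IHX, LE and OR
into sums of relations of the same name, LV and LD into sums of LE relations, and
Hol into a sum of Hol and Hol$'$ relations. It is unchanged by EV and Aut.
\end{quote}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
 \draw (-0.6,0.7)--(0,0)--(-0.6,-0.7) (0,0)--(1.5,0)
       (2.1,0.7)--(1.5,0)--(2.1,-0.7);
 \fill (-0.6,0.7) circle (2pt) node[left] {$x_1$};
 \fill (-0.6,-0.7) circle (2pt) node[left] {$x_2$};
 \fill (2.1,0.7) circle (2pt) node[right] {$x_3$};
 \fill (2.1,-0.7) circle (2pt) node[right] {$x_4$};
 \node at (0.75,-1.9) {$H(x_1,x_2;x_3,x_4)$};
\end{scope}
\begin{scope}[xshift=5.7cm]
 \draw (0,0) circle (0.9); \draw (-0.9,0)--(0.9,0);
 \draw[->] (-0.05,0.9)--(0.05,0.9) node[above] {$f$};
 \draw[->] (-0.05,0)--(0.05,0) node[above] {$k$};
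 \draw[->] (-0.05,-0.9)--(0.05,-0.9) node[below] {$g$};
 \node at (0,-1.9) {$\Theta(f,g,k)$};
\end{scope}
\begin{scope}[xshift=10.7cm]
 \draw (-1.2,0) circle (0.6) (1.2,0) circle (0.6); \draw (-0.6,0)--(0.6,0);
 \draw[->] (-1.8,0.05)--(-1.8,-0.05) node[left] {$f$};
 \draw[->] (1.8,0.05)--(1.8,-0.05) node[right] {$g$};
 \draw[->] (-0.05,0)--(0.05,0) node[above] {$k$};
 \node at (0,-1.9) {$B(f,g,k)$};
\end{scope}
\end{tikzpicture}
\caption{H--diagrams (with all edges labelled $1$), thetas and dumbbells}
\label{fig}
\end{figure}

\subsection{Strategy}

From now on, $\dim_\Q\Al=2$ and $M$ is the orthogonal sum of $N$ copies of
$\BlMod$, where $N\in\{1,2\}$. We write $\psi$ for
$\psi_2:\A_2(M)\to\A_2(\delta)$.

We first identify $\A_2(\delta)$ with a space of rational functions. A theta graph
with at most $N$ non polynomial labels can be lifted to $\A_2(M)$ by cutting these
edges open. Such lifts generate $\A_2(M)$, together with one H--diagram if $N=1$.
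Injectivity then follows from a comparison of poles, and we never need a complete
set of relations between the generators. Only the exceptional case calls for a
linear map on $\A_2(M)$ which does not factor through $\psi$. We write one down
explicitly.

\section{Preliminary results}

\subsection{Closed diagrams}

Up to AS and OR, a $\delta$--colored diagram of degree 2 is a theta or a dumbbell
(Figure \ref{fig}). The symmetries of these two graphs say that $\Theta(f,g,k)$ is
symmetric in $f,g,k$, and that
\begin{gather*}
\Theta(f,g,k)=\Theta(\bar f,\bar g,\bar k),\\
B(f,g,k)=-B(\bar f,g,k)=-B(f,\bar g,k)=B(g,f,\bar k).
\end{gather*}
The four ends of an IHX relation are joined by two arcs, so every such relation
reads $B(f,g,1)=\Theta(f,g,1)-\Theta(\bar f,g,1)$. Since $\delta(1)\neq0$, we have
$k-k(1)\in(t-1)\Rd$ for every $k\in\Rd$. With Hol$'$, this gives
\begin{equation}\label{eqB}
B(f,g,k)=k(1)\,\Theta(f-\bar f,g,1).
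\end{equation}
In particular, the three pairings of an H--diagram with linkings $f_{ij}$ add up to
\begin{equation}\label{eqH}
\psi(H)=\Theta(f_{13},f_{24},1)-\Theta(f_{14},f_{23},1)
 +\Theta(f_{12}-\bar f_{12},f_{34},1).
\end{equation}

Call \emph{weight} a symmetric $\Q$--trilinear map $w$ from $(\Rd)^3$ to a vector
space, such that $w(\bar f,\bar g,\bar k)=w(f,g,k)$.

\begin{lemma}\label{lemweight}
For any weight $w$, the formulas
\[
\Theta(f,g,k)\mapsto w(f,g,k),\qquad B(f,g,k)\mapsto k(1)\,w(f-\bar f,g,1)
\]
define a map on $\delta$--colored diagrams of degree 2 which respects AS, OR, LE,
IHX and Hol\,$'$.
\end{lemma}
\begin{proof}
We have $w(f-\bar f,g,1)=\frac12w(f-\bar f,g-\bar g,1)$. Hence both formulas have
the symmetries listed above, and they extend to all diagrams by AS and OR. The
relations LE, IHX and Hol$'$ can be read directly on the formulas.
\end{proof}

Set
\[
\Lambda=\Q[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1),\qquad
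\delta_i=\delta(t_i),\qquad
E_j=\frac1{\delta_1\cdots\delta_j}\Lambda\quad(0\leq j\leq3).
\]
Any two of the $t_i$ present $\Lambda$ as a Laurent polynomial ring. So $\Lambda$
is factorial and the $\delta_i$ are pairwise without common factor. The map
$f\otimes g\otimes k\mapsto f(t_1)g(t_2)k(t_3)$ identifies $E_j$ with the quotient
of $(\Rd)^{\otimes j}\otimes R^{\otimes(3-j)}$ by the relations
$f\otimes g\otimes k=tf\otimes tg\otimes tk$.

The group $\Gamma=\mathfrak S_3\times\Z/2$ acts on $E_3$ by permuting the $t_i$ and
by inverting all of them. The subgroup $\Gamma_j$ which preserves the set of
indices $\{1,\dots,j\}$ preserves $E_j$. We put
$\Sym=\sum_{\sigma\in\Gamma}\sigma$. By LE and Hol, theta graphs define a
$\Gamma$--invariant linear map $\Theta:E_3\to\A_2(\delta)$.

\begin{lemma}\label{lemtheta}
The map $\Theta$ is surjective, and $\Theta(\phi)=0$ if and only if
$\Sym(\phi)=0$.
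\end{lemma}
\begin{proof}
Surjectivity follows from \eqref{eqB}, and $12\,\Theta(\phi)=\Theta(\Sym\,\phi)$ by
invariance. The weight $\Sym\big(f(t_1)g(t_2)k(t_3)\big)$ respects Hol. By Lemma
\ref{lemweight}, it defines a linear map on $\A_2(\delta)$, which sends
$\Theta(\phi)$ to $\Sym(\phi)$.
\end{proof}

\subsection{Opening edges}

\begin{lemma}\label{lempair}
Let $v,v'$ be two legs of an $M$--colored diagram $D$, with edges labelled $1$ and
with labels in the same copy of $\Al$. Suppose that all the other legs are labelled
in the other copy and have zero linking with $v$ and $v'$. With the rest of $D$
fixed, the class of $D$ depends only on $f=f_{vv'}$, and it is linear in $f$. Every
$f\in\Rd$ can occur. If $f\in R$, the class is that of the diagram $D''(f)$ in
which the two edges are fused and labelled $f$.
\end{lemma}
\begin{proof}
We claim that $\bl$ induces an isomorphism from the coinvariants of
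$\Al\otimes\Al$ under $\mathrm{Aut}\BlMod$ to $\Rd/R$. In the cyclic case, the
automorphism $t$ makes every tensor equivalent to some $x\otimes\gamma$, and
$x\mapsto\bl(x,\gamma)$ is bijective. In the non cyclic case,
$\mathrm{diag}(2,\frac12)$ kills $\gamma\otimes\gamma$ and $\eta\otimes\eta$ in the
coinvariants, and $(\gamma,\eta)\mapsto(\eta,-\gamma)$ identifies
$\gamma\otimes\eta$ with $-\eta\otimes\gamma$. So every tensor is equivalent to
some $c\gamma\otimes\eta$, whose image is $cu$. This proves the claim, and shows
that every $f$ occurs.

Choose a $\Q$--linear section $s$ of $\Rd\to\Rd/R$. Write $D=D(x,y;f)$, where $x,y$
are the two labels, and put $f_0=s(\bl(x,y))=s(f\bmod R)$. By LD,
\[
D(x,y;f)=D(x,y;f_0)+D''(f-f_0).
\]
The first term is bilinear in $(x,y)$ by LV, and it is invariant under
$\mathrm{Aut}\BlMod$. By the claim, it is a linear function of
$\bl(x,y)=f\bmod R$. The second term is linear in $f$ by LE.
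\end{proof}

Let $f,g,k\in\Rd$, with at most $N$ of them outside $R$. Choose at most $N$ edges
of $\Theta(f,g,k)$, including those whose label is not in $R$, and assign distinct
copies of $\Al$ to them. Cut each chosen edge into two legs, labelled in its copy,
whose linking is the label of the edge. Take all the other linkings to be zero. By
Lemma \ref{lempair} and the automorphism which exchanges the copies, the resulting
class $\langle f,g,k\rangle\in\A_2(M)$ does not depend on any choice.

By AS and OR, this class is invariant under permutation and simultaneous
conjugation of $f,g,k$. By Hol and EV,
$\langle tf,tg,tk\rangle=\langle f,g,k\rangle$. We thus obtain a linear map
\[
\op:E_N\to\A_2(M),\qquad f(t_1)g(t_2)k(t_3)\mapsto\langle f,g,k\rangle,
\]
such that
\begin{equation}\label{eqop}
\psi\circ\op=\Theta,\qquad\text{and $\op$ is $\Gamma_j$--invariant on $E_j$ for
each $j\leq N$.}
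\end{equation}
The first identity holds because any other pairing of the legs creates an edge
labelled $0$. We set $F=\op(E_1)$.

\begin{lemma}\label{lemgen}
The quotient $\A_2(M)/F$ is generated by H--diagrams. In this quotient, an
H--diagram does not depend on its linkings and is $\Q$--multilinear in its labels.
\end{lemma}
\begin{proof}
We argue by induction on the number of legs of a diagram $D$, and show at the same
time that $D\in F$ if it has at most two legs. Work modulo diagrams with fewer
legs. By OR and EV, the edges at the legs may be taken to be labelled $1$. The
class of $D$ is then independent of the linkings by LD, and multilinear in the leg
labels by LV.

Suppose that $D$ is disconnected. One of its components is then a tripod, or a loop
with one leg. The class of $D$ is a linear function of the labels of this
component, seen in $\bigwedge^3M$ (by AS) or in $M$ respectively. By Hol or Hol$'$,
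and EV, this function is invariant under $t$. The eigenvalues of $t$ on $M$ are
$\omega$ and $\omega^{-1}$, each listed $N\leq2$ times. Any three members of this
list include $\omega$ and $\omega^{-1}$, so the eigenvalues on $\bigwedge^3M$ are
again among $\omega^{\pm1}$. Hence $t-1$ is invertible on both spaces, and the
function is zero.

Suppose that $D$ is connected. By LE and Hol or Hol$'$, we may assume that an edge
joining the two trivalent vertices is labelled $1$. If $D$ has a loop, IHX along
this edge expresses it by diagrams without loops. So $D$ is an H--diagram, or a
theta with polynomial labels, which lies in $F$, or a theta with one edge cut. In
the last case, we may assume that each of the two labels lies in a single copy. If
the copies differ, the automorphism $\id\oplus(-\id)$ shows that the class is zero.
Otherwise $D=\langle f,P,P'\rangle$ with $P,P'\in R$, so $D\in F$.
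\end{proof}

\subsection{Comparison of poles}

\begin{lemma}\label{lemF}
The restriction of $\psi$ to $F$ is injective.
\end{lemma}
\begin{proof}
Let $\phi\in E_1$ satisfy $\psi(\op\,\phi)=0$, that is $\Sym(\phi)=0$. By
\eqref{eqop}, we may replace $\phi$ by its average over $\Gamma_1$. If $\tau$ is a
3--cycle, we then have $\phi=-\tau\phi-\tau^2\phi$. So $\phi$ belongs to
$\frac1{\delta_1}\Lambda\cap\frac1{\delta_2\delta_3}\Lambda=\Lambda$. Since $\op$
is $\Gamma$--invariant on $\Lambda$, we get $12\,\op(\phi)=\op(\Sym\,\phi)=0$.
\end{proof}

To go beyond $F$, we use the ring $C=\Lambda/(\delta_1,\delta_2)$. By Lemma
\ref{lemtheta}, there is a linear map
\[
\rho:\A_2(\delta)\to C,\qquad
\rho(\Theta(\phi))=\tfrac14\,\delta_1\delta_2\delta_3\,\Sym(\phi).
\]
For $\phi\in E_2$, let $\phi^\circ$ be the average of $\phi$ over $\Gamma_2$, and
let $\nu(\phi)\in C$ be the class of its numerator $\delta_1\delta_2\phi^\circ$. We
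have $\Sym(\phi)=4(\phi^\circ+\tau\phi^\circ+\tau^2\phi^\circ)$. After
multiplication by $\delta_1\delta_2\delta_3$, the last two terms lie in the ideal
$(\delta_1,\delta_2)$. Hence
\begin{equation}\label{eqrho}
\rho(\Theta(\phi))=\delta_3\,\nu(\phi)\qquad\text{for }\phi\in E_2.
\end{equation}
The map $\nu$ vanishes on $E_1$, so $\rho\circ\psi$ vanishes on $F$.

In the cyclic case, set $d_i=t_i-t_i^{-1}$ and $e=d_1d_2$. The ring
$C=R/(\delta)\otimes R/(\delta)$ has the basis $1,d_1,d_2,e$, and the following
identities hold in it, for $i=1,2$:
\begin{equation}\label{eqC}
t_i^{\pm1}=\frac{-a\pm d_i}2,\qquad e^2=(a^2-4)^2,\qquad
\delta_3=\frac{a^2+2a+e}2.
\end{equation}
Averaging over $\Gamma_2$ fixes $1$ and $e$ and kills $d_1$ and $d_2$. Thus
$\nu(\phi)$ is the component of $\delta_1\delta_2\phi$ in $\Q\oplus\Q e$.

\section{Case of two copies of $\Al$}

In this section, $N=2$.

\begin{lemma}\label{lemtwo}
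The map $\op:E_2\to\A_2(M)$ is surjective. If $\nu(\phi)=0$, then
$\op(\phi)\in F$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemgen}, it is enough to consider, modulo $F$, an H--diagram $H$ with
each label in a single copy. If a copy holds an odd number of labels, then $H=-H$
by the automorphism $\id\oplus(-\id)$. If each copy holds two labels, AS and IHX
reduce to the case where $x_1,x_3$ lie in one copy and $x_2,x_4$ in the other. Then
$H=\langle f_{13},f_{24},1\rangle$. If one copy holds all four labels, apply the
automorphism
\[
(x,y)\mapsto\big(\tfrac35x-\tfrac45y,\ \tfrac45x+\tfrac35y\big)
\]
and expand. As the copies can be exchanged, we find that $H$ equals
$\big((\frac35)^4+(\frac45)^4\big)H$ plus diagrams of the previous kinds. This
coefficient is not $1$, so $H$ lies in the image.

If $\nu(\phi)=0$, then
$\phi^\circ\in\frac1{\delta_1}\Lambda+\frac1{\delta_2}\Lambda$. By the
$\Gamma_2$--invariance of $\op$, both summands are sent to $F$, and
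$\op(\phi)=\op(\phi^\circ)$.
\end{proof}

\subsection{When $\delta\neq t+1+t^{-1}$}

\begin{proposition}\label{propgeneric}
If $\delta\neq t+1+t^{-1}$, then $\Theta(E_2)=\A_2(\delta)$ and $\psi$ is an
isomorphism.
\end{proposition}
\begin{proof}
A product of three roots of $\delta$ equals $\omega^{\pm1}$ or $\omega^{\pm3}$. By
assumption, $\omega$ is not a cube root of unity. So $\delta_1,\delta_2,\delta_3$
have no common complex zero on the torus $t_1t_2t_3=1$, and they generate the unit
ideal of $\Lambda$. It follows that
\[
E_3=\frac1{\delta_1\delta_2}\Lambda+\frac1{\delta_2\delta_3}\Lambda
 +\frac1{\delta_1\delta_3}\Lambda .
\]
Since $\Theta$ is surjective and $\Gamma$--invariant, $\Theta(E_2)=\A_2(\delta)$,
and $\psi$ is surjective by \eqref{eqop}.

It also follows that $\delta_3$ is invertible in $C$. Take an element of
$\ker\psi$, and write it as $\op(\phi)$. By \eqref{eqrho}, $\nu(\phi)=0$. So
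$\op(\phi)$ lies in $F$ by Lemma \ref{lemtwo}, and it is zero by Lemma \ref{lemF}.
\end{proof}

\subsection{When $\delta=t+1+t^{-1}$}

Now $\delta$ divides $t^3-1$, and $M$ is a vector space of dimension two over the
field $R/(\delta)$. Consider the weight
\[
w(f,g,k)=fgk+\bar f\bar g\bar k\ \in\ \Q(t)\big/\Rd,
\]
extended to $\delta$--colored diagrams by Lemma \ref{lemweight}. It does not
respect Hol on individual thetas, but the defects cancel in the sum over pairings.

\begin{lemma}\label{lemlambda}
The formula $\lambda(D)=\sum_pw(D_p)$ defines a linear map on $\A_2(M)$.
\end{lemma}
\begin{proof}
By $(*)$ and Lemma \ref{lemweight}, we only have to check Hol at a vertex of $D$,
and only the pairings which produce thetas matter. Write these thetas as
$\pm\Theta(f,g,k)$, with edges leaving the given vertex, and let $T$ be the sum of
the corresponding products $\pm fgk$. The relation changes $\lambda(D)$ by
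$(t^3-1)T$ plus its conjugate. As $\delta$ divides $t^3-1$, it suffices to prove
that $T\in\frac1{\delta^2}R$.

If $D$ has at most four legs, one of $f,g,k$ is a polynomial in each term, and we
are done. Otherwise $D$ consists of two tripods, with legs $v_1,v_2,v_3$ and
$v'_1,v'_2,v'_3$. By AS, $T$ is the product of $\det(f_{v_iv'_j})$ by an element of
$R$. The labels of $v_1,v_2,v_3$ are linearly dependent over $R/(\delta)$. Hence so
are the rows of the matrix $(\delta f_{v_iv'_j})$ reduced modulo $\delta$. The
determinant of this matrix is therefore divisible by $\delta$, which means that
$\det(f_{v_iv'_j})\in\frac1{\delta^2}R$.
\end{proof}

\begin{proposition}\label{propexceptional}
If $\delta=t+1+t^{-1}$, the kernel of $\psi$ is the line spanned by $\op(\kappa)$,
where
\[
\kappa(t_1,t_2)=\frac{2+t_1t_2^{-1}-2t_1t_2-t_1}{\delta_1\delta_2}.
\]
\end{proposition}
\begin{proof}
Write $x\sim y$ when $\Sym(x)=\Sym(y)$. Using $t_1t_2t_3=1$, we find
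\begin{align*}
\delta_3&\sim1+2t_1, &
\delta_3\,t_1t_2^{-1}&=t_2^{-2}+t_1t_2^{-1}+t_1^2\sim t_1t_2^{-1}+2t_1^2,\\
\delta_3\,t_1t_2&\sim1+t_1+t_1^2, &
\delta_3\,t_1&=t_2^{-1}+t_1+t_1t_3^{-1}\sim t_1t_2^{-1}+2t_1.
\end{align*}
Hence $\delta_1\delta_2\delta_3\kappa\sim0$. Since $\delta_1\delta_2\delta_3$ is
$\Gamma$--invariant, $\Sym(\kappa)=0$, so that $\psi(\op\,\kappa)=0$. On the other
hand, $\lambda\langle f,g,1\rangle=fg+\bar f\bar g$, which gives
\[
\lambda(\op\,\kappa)=\kappa(t,t)+\kappa(t^{-1},t^{-1})
=\frac{6-(t+t^{-1})-2(t^2+t^{-2})}{\delta^2}=\frac9{\delta^2}
\quad\text{in }\Q(t)\big/\Rd.
\]
This class is not zero, so $\op(\kappa)\neq0$.

Finally, $\nu$ takes its values in $\Q\oplus\Q e$, so $\A_2(M)/F$ has dimension at
most two by Lemma \ref{lemtwo}. The map induced by $\rho\circ\psi$ on this quotient
is not zero: it sends $\op\big(\frac1{\delta_1\delta_2}\big)$ to
$\delta_3=\frac{3+e}2$. By Lemma \ref{lemF}, $\ker\psi$ embeds in the kernel of
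this map, which has dimension at most one.
\end{proof}

Up to a scalar, $\op(\kappa)$ is the combination of four H--diagrams found in
\cite[Proposition 4.10]{AM}.

\section{Case of one copy of $\Al$}

In this section, $N=1$. Since $\bigwedge^2\Al$ is a line, Lemma \ref{lemgen} and AS
give
\[
\A_2(M)=F+\Q H_0,\qquad H_0=H(\gamma,\eta;\gamma,\eta),
\]
for any choice of linkings on $H_0$. Recall that $\rho\circ\psi$ vanishes on $F$
and that $\psi$ is injective on $F$. Therefore \emph{$\psi$ is injective as soon as
$\rho(\psi(H_0))\neq0$}.

\subsection{When $\Al$ is cyclic}

\begin{proposition}\label{propcyclic}
If $\Al$ is cyclic, then $\psi$ is injective and not surjective.
\end{proposition}
\begin{proof}
Give the linking $rt^{i-j}/\delta$ to legs labelled $t^i\gamma$ and $t^j\gamma$. By
\eqref{eqH}, $\psi(H_0)=r^2\,\Theta(\phi)$ with
\[
\phi=\frac{1-t_1^{-1}t_2-d_1t_2^{-1}}{\delta_1\delta_2}.
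\]
By \eqref{eqC},
$\nu(\phi)=1-\frac{a^2-e}4+\frac e2=\frac{4-a^2+3e}4$. Then \eqref{eqrho} and
\eqref{eqC} give
\[
\rho(\psi(H_0))=\frac{r^2(a+2)}4\Big((a^2-4)(a-3)+(a+1)\,e\Big).
\]
We have $a\neq-2$, and the two coefficients in the bracket never vanish together.
So $\psi$ is injective.

The image of $\rho\circ\psi$ is a line. But $\rho$ sends
$\Theta\big(\frac1{\delta_1\delta_2\delta_3}\big)$ to $3$ and
$\Theta\big(\frac1{\delta_1\delta_2}\big)$ to $\delta_3$, and these are linearly
independent by \eqref{eqC}. So $\psi$ is not surjective.
\end{proof}

\subsection{When $\Al$ is non cyclic}

\begin{proposition}\label{propnoncyclic}
If $\Al$ is not cyclic, then $\psi$ is an isomorphism.
\end{proposition}
\begin{proof}
Take $f_{12}=f_{14}=f_{34}=u$, $f_{23}=-u$ and $f_{13}=f_{24}=0$. By \eqref{eqH},
\[
\psi(H_0)=\Theta(u,u,1)+\Theta(2u,u,1)=3\,\Theta(u,u,1).
\]
Here $C=\Q$, with $t_1=t_2=-1$ and $t_3=1$. We have
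$\nu\big(u(t_1)u(t_2)\big)=1$ and $\delta_3=2$. Hence $\rho(\psi(H_0))=6$, and
$\psi$ is injective.

Since $\Rd=R\oplus\Q u$, we have
\[
E_2=\Q\,u(t_1)u(t_2)+\frac1{\delta_1}\Lambda+\frac1{\delta_2}\Lambda .
\]
So $\Theta(E_2)=\Q\,\psi(H_0)+\psi(F)$. By Proposition \ref{propgeneric}, this
space is the whole of $\A_2(\delta)$.
\end{proof}

\begin{remark}\label{remerror}
The proof of \cite[Proposition 5.3]{AM} derives non surjectivity from the claim
that a diagram with two legs labelled $\gamma$ vanishes, because of the
automorphisms $(\gamma,\eta)\mapsto(c\gamma,c^{-1}\eta)$. These automorphisms
multiply a diagram with $m$ legs labelled $\gamma$ and $m'$ legs labelled $\eta$ by
$c^{m-m'}$. They thus fix $H_0$, which is the generator overlooked there.
\end{remark}

\end{document}
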